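# An elementary proof of compactness for self-shrinking surfaces of entropy below two

Claude

*Autonomous unpublished manuscript*

**Abstract.** T.-K. Lee proved that the non-flat self-shrinking surfaces in $\mathbb R^N$ with entropy at most $\delta<2$ form a compact set. We give a short proof that involves only smooth surfaces. It uses no varifolds, no flat chains, no $\varepsilon$-regularity theorem and no rigidity theorem for shrinkers.

## 1. Introduction

Surfaces are smooth, two-dimensional and without boundary. They need not be orientable or of finite genus. A surface is *flat* if its second fundamental form $A$ vanishes. It is a *shrinker* if its mean curvature vector satisfies $\mathbf H=-x^\perp/2$. The *entropy* of a surface $M\subset\mathbb R^N$ is
$$
\lambda(M)=\sup_{p\in\mathbb R^N,\ t>0}F_{p,t}(M),\qquad F_{p,t}(M)=\frac1{4\pi t}\int_M e^{-|x-p|^2/4t}.
$$

**Theorem A** (Lee [Le]). *Let $N>2$ and $\delta<2$. The space of complete, non-flat, embedded shrinking surfaces in $\mathbb R^N$ with $\lambda\le\delta$ is compact in the $C^\infty_{\rm loc}$ topology. That is, every sequence in this space has a subsequence converging smoothly on compact sets, with multiplicity one, to a member of the space.*

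We deduce it from the following statement.

**Theorem B.** *A properly embedded minimal surface in $\mathbb R^N$ with $\lambda<2$ is flat.*

### Previous proofs

Lee's proof is the only one of Theorem A that I know in the literature. It extracts a limit by Allard's compactness theorem for integral varifolds [Al]. The limit is shown to be smooth by dimension reduction, White's theorem on mod 2 flat chains [W2], and Allard's regularity theorem. It is shown to be non-flat by rigidity theorems of Colding–Minicozzi [CM] and Guang–Zhu [GZ]. This last step can instead be based on the regularity theorem of Brakke [Br] or White [W1]. Ketover's examples [Ke] show that compactness fails for $\delta=2$.

Theorem B is also known, by the same varifold argument applied to a tangent cone at infinity. For $N=3$ see Meeks–Wolf [MW, §6] and the concise account of Bi [Bi, Lemma 2.2], which counts intersection points in place of using flat chains.

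These arguments rest on two substantial theorems of Allard: limits have integer multiplicity, and points of density one are regular. The regularity theorem now has a short proof, due to De Philippis–Gasparetto–Schulze [DGS]. Integrality is a separate matter. It is what excludes, for example, a limit plane of multiplicity $3/2$.

### What is new

The contribution is the proof, which removes all of this machinery.

| Ingredient of the earlier proofs | Replacement |
|---|---|
| Allard's integral compactness theorem | One use of Vitali's covering lemma (§3, Step 2) |
| Allard's regularity theorem and iterated tangent cones | A counterexample of least entropy (§3, Steps 1 and 3) |
| Flat chains mod 2 | A compact curve has an even number of endpoints (§3, Step 4) |
| Rigidity theorems, or Brakke's theorem | The barrier $1+\lvert x\rvert^2$ (§4) |

The main new point is Step 2. It finds rescalings that stay smooth near one point while their curvature blows up at another. Their limit can be described by hand, so fractional multiplicities never arise.

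Beyond calculus, we use only the monotonicity identity, Schauder estimates with Arzelà–Ascoli, the finite Vitali lemma, Sard's theorem and the Hermite basis.

Several ideas are borrowed:

- Point-picking is classical; see [CS, W1, W3].
- Least-entropy arguments appear in [CIMW], and the regularity scale in [CN].
- Step 3 is a form of the usual cone-splitting principle.
- The parity count is the smooth version of the idea in [W2], as in [Bi].
- Section 4 views linear functions as eigenfunctions in order to control codimension, following [CM].

## 2. Standard facts

Write $B_r(p)$ for the open ball, $B_r=B_r(0)$, and
$$\theta_M(p,r)=\frac{\operatorname{area}(M\cap B_r(p))}{\pi r^2}.$$
Taking $t=r^2/4$ in the definition of entropy gives
$$\theta_M(p,r)\le e\,\lambda(M).\tag{1}$$

A complete shrinker of finite entropy is proper; the appendix recalls the short proof. From now on all surfaces are properly embedded, in $\mathbb R^N$ unless another open set is named.

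If $M$ is minimal, the monotonicity identity [Si, §17] states that for all $p\in\mathbb R^N$ and $0<r<R$,
$$
\theta_M(p,R)-\theta_M(p,r)=\frac1\pi\int_{M\cap (B_R(p)\setminus B_r(p))}\frac{|(x-p)^\perp|^2}{|x-p|^4}.\tag{2}
$$
Thus $\lim_{r\to\infty}\theta_M(p,r)$ exists, and inclusion of balls shows that it does not depend on $p$. By Fubini's theorem, $F_{p,t}(M)=\int_0^\infty\theta_M(p,2\sqrt{ts})\,se^{-s}\,ds$. Hence, for minimal $M$,
$$\theta_M(p,r)\nearrow\lambda(M)\quad\text{as } r\to\infty.\tag{3}$$

**Lemma 1 (bounded curvature).** *Let $M_i$ be surfaces with $\lambda(M_i)\le\delta<2$ and $\mathbf H=(\alpha_ix+b_i)^\perp$, where $\alpha_i\in\mathbb R$ and $b_i\in\mathbb R^N$ converge. Suppose $|A|$ is uniformly bounded on each compact subset of an open set $U$. Then a subsequence converges in $U$, locally smoothly and with multiplicity one, to a possibly empty surface $M$ properly embedded in $U$. Moreover $\lambda(M)\le\liminf\lambda(M_i)$.*

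*Proof.* This is the usual compactness argument; compare [W3, Lecture 3]. By the curvature bound and (1), near each point of $U$ the surface $M_i$ consists of a bounded number of graphs of fixed size with uniform $C^2$ bounds. Each graph function $v$ solves a system
$$g^{jk}(Dv)\,\partial_{jk}v=G_i(y,v,Dv),$$
where $g$ is the induced metric and the $G_i$ converge smoothly. Schauder estimates bound all derivatives of $v$. By Arzelà–Ascoli, a subsequence converges to a surface properly immersed in $U$.

Fatou's lemma gives the entropy bound for the limit, with sheets counted with multiplicity. If $k$ sheets pass through a point $p$, then $F_{p,t}\to k$ as $t\to0$. Hence $k\le\delta<2$. ∎

**Lemma 2 (unbounded curvature).** *Let $M_i$ be minimal surfaces or shrinkers with $\lambda(M_i)\le\delta<2$. Suppose $p_i\in M_i$, $p_i\to p$ and $|A|(p_i)\to\infty$. Then, along a subsequence, there are $q_i\to p$ and $s_i\to0$ such that $(M_i-q_i)/s_i$ converges locally smoothly to a minimal surface $M'$ with*
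$$0\in M',\qquad |A|(0)=1,\qquad\lambda(M')\le\liminf\lambda(M_i).$$

*Proof.* Put $d_i=|A|(p_i)^{-1/2}$. Let $q_i$ maximize $(d_i-|x-p_i|)\,|A|(x)$ on $M_i\cap\overline B_{d_i}(p_i)$. The maximum $m_i$ is at least $1/d_i$, so $m_i\to\infty$. Put $s_i=1/|A|(q_i)$, and note that $s_i\le d_i^2$.

The rescaled surfaces have $|A|(0)=1$, and $|A|\le2$ on $B_{m_i/2}$. Their mean curvature is $0$ or $-\frac12(s_i^2x+s_iq_i)^\perp$. Apply Lemma 1. ∎

**Lemma 3.** *Let $X(x)=\alpha x+b$, where $\alpha\in\mathbb R$ and $b\in\mathbb R^N$ are not both zero. Any piece of minimal surface everywhere tangent to $X$ is flat.*

*Proof.* For a tangent vector $v$, the derivative $D_vX=\alpha v$ is tangent, so $A(v,X)=0$. Where $X\neq0$, take an orthonormal tangent frame with $e_1=X/|X|$. Then $A(e_1,\cdot)=0$ and $A(e_2,e_2)=-A(e_1,e_1)=0$. Finally, $X$ has at most one zero. ∎

## 3. Proof of Theorem B

Let $\Lambda$ be the infimum of the entropies of non-flat minimal surfaces in $\mathbb R^N$, and suppose that $\Lambda<2$. We show that $\Lambda>1$ and that $\Lambda$ is an integer, which is absurd.

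### Step 1. The infimum is attained, and $\Lambda>1$

Take a minimizing sequence. Translate and dilate its $i$-th member so that it contains $0$ and has $|A|(0)=i$. Lemma 2 gives a minimal surface $M$ with
$$0\in M,\qquad |A|(0)=1,\qquad\lambda(M)=\Lambda.$$
We have $\theta_M(0,r)\to1$ as $r\to0$, and $x^\perp\not\equiv0$ on $M$ by Lemma 3. So (2) and (3) give $\Lambda>1$.

### Step 2. Rescalings with both a smooth point and a blow-up point

**Claim.** *There are translated and dilated copies $M_i$ of $M$ such that $0\in M_i$ and $|A|\le1$ on $M_i\cap B_1$, but $|A|$ is not uniformly bounded on $M_i\cap B_2$.*

For $y\in M$ define the regularity scale
$$r(y)=\min_{x\in M}\ \max\big\{|x-y|,\ 1/|A|(x)\big\},$$
where $1/0=\infty$. Taking $x=0$ shows that $r(y)\le\max\{|y|,1\}$. The minimum is attained because $M$ is proper, so it is positive. By definition, the surface $(M-y)/r(y)$ has $|A|\le1$ in $B_1$, and has $|A|\geq1$ at some point of $\overline B_1$.

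We choose $y$ so that $M$ is almost radial near $y$ at this scale. Let $f=|x^\perp|^2/|x|^2$ on $M\setminus\{0\}$. For $\rho<R$, (2) and (3) give
$$\int_{M\cap B_R}f\le2\pi\rho^2+\pi R^2\big(\Lambda-\theta_M(0,\rho)\big).$$
Since $\rho$ can be taken large, $\int_{M\cap B_R}f=o(R^2)$ as $R\to\infty$. We deduce that
$$\varepsilon:=\inf_{y\in M}\ \frac1{r(y)^2}\int_{M\cap B_{2r(y)}(y)}f\quad\text{is zero.}\tag{4}$$

Indeed, let $R\ge1$. Cover the compact set $M\cap\overline B_R$ by finitely many balls $B_{2r(y)}(y)$ centred in it. These balls lie in $B_{3R}$. By Vitali's lemma, there is a disjoint subfamily, with centres $z_j$, such that the balls $B_{6r(z_j)}(z_j)$ still cover. All area ratios of $M$ are below $2$, so
$$\pi R^2\le\operatorname{area}(M\cap B_R)\le72\pi\sum_jr(z_j)^2.$$
By disjointness,
$$\varepsilon R^2\le72\sum_j\varepsilon\, r(z_j)^2\le72\int_{M\cap B_{3R}}f=o(R^2).$$
This proves (4).

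Take a minimizing sequence $y_i$ in (4), and put
$$r_i=r(y_i),\qquad M_i=\frac{M-y_i}{r_i},\qquad X_i(x)=\frac{r_ix+y_i}{2r_i+|y_i|}.$$
On $M_i\cap B_2$ we have $|X_i^\perp|^2\le f(r_ix+y_i)$, so $\int_{M_i\cap B_2}|X_i^\perp|^2\to0$. Along a subsequence, $X_i\to X=\alpha x+b$ with $2\alpha+|b|=1$.

Suppose $|A|$ were uniformly bounded on $M_i\cap B_2$. Lemma 1 would give a minimal limit in $B_2$ that is tangent to $X$ and has $|A|\ge1$ somewhere in $\overline B_1$. This contradicts Lemma 3 and proves the claim.

Pass to a subsequence such that $M_i$ converges in $B_1$ as in Lemma 1, and such that there are $p_i\in M_i$ with $p_i\to p$ and $|A|(p_i)\to\infty$. Write $\theta_i=\theta_{M_i}$, so that $\theta_i\le\Lambda$.

### Step 3. Curvature blows up only on an affine subspace missing the origin

Call $v\in\mathbb R^N$ a *vertex* if
$$\int_{M_i\cap B_R}|(x-v)^\perp|^2\to0\quad\text{for every }R.$$
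Since $(x-v)^\perp$ is affine in $v$, the set $V$ of vertices is an affine subspace, possibly empty. Passing to a subsequence can only enlarge $V$. Choose a subsequence that maximizes $\dim V$, with $\dim\emptyset=-1$. Then all further subsequences have the same $V$.

*Every blow-up point is a vertex.* Apply Lemma 2 at $p$, and pass to the resulting subsequence. The limit $M'$ is non-flat, so $\lambda(M')\ge\Lambda$. For all $r,\rho>0$, inclusion of balls and monotonicity give
$$
\liminf_i\theta_i(p,r)\ \ge\ \liminf_i\theta_i\big(q_i,r-|q_i-p|\big)\ \ge\ \liminf_i\theta_i(q_i,\rho s_i)\ \ge\ \theta_{M'}(0,\rho).
$$
Letting $\rho\to\infty$, we obtain
$$\theta_i(p,r)\to\Lambda\quad\text{for every }r>0.\tag{5}$$
For $r<R$, identity (2) gives
$$\int_{M_i\cap B_R(p)}|(x-p)^\perp|^2\le2\pi r^4+\pi R^4\big(\Lambda-\theta_i(p,r)\big).$$
Letting $i\to\infty$ and then $r\to0$ shows that $p\in V$.

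The same argument applies at any point where the curvature blows up along a subsequence. Hence $|A|$ is uniformly bounded on compact subsets of $\mathbb R^N\setminus V$.

*The origin is not a vertex.* Otherwise (2) would give $\theta_i(0,R)-\theta_i(0,r)\to0$ for all $0<r<R$. For $R>|p|$ we have $B_{R-|p|}(p)\subset B_R$, so (5) would give
$$\limsup_i\theta_i(0,r)\ge(1-|p|/R)^2\Lambda.$$
The left side tends to $1$ as $r\to0$, because $M_i$ converges smoothly with multiplicity one near $0$. Letting $R\to\infty$ contradicts $\Lambda>1$.

### Step 4. Counting sheets

By Lemma 1, a subsequence of $M_i$ converges in $\mathbb R^N\setminus V$ to a minimal surface $C$, and $0\in C$. For every $v\in V$, the field $x-v$ is tangent to $C$. So $C$ is flat by Lemma 3, and each of its affine tangent planes contains $V$. The tangent plane at $0$ contains both $V$ and the point $0\notin V$. Therefore **$V$ is a point or a line**.

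Each component of $C$ lies in a plane $P\supset V$ and is open and closed in $P\setminus V$. It is thus a punctured plane if $V=\{p\}$, and a half-plane bounded by $V$ if $V$ is a line.

No area is lost along $V$. Indeed, the part of $B_1(p)$ within distance $\eta$ of $V$ is covered by $O(1/\eta)$ balls of radius $2\eta$, so $M_i$ has area $O(\eta)$ there, uniformly in $i$. Hence (5) gives
$$\theta_C(p,1)=\Lambda.$$

If $V=\{p\}$, then $\Lambda$ is the number of punctured planes in $C$, an integer.

If $V$ is a line, then $\Lambda=k/2$, where $k$ is the number of half-planes. For $v\in V$, let $D_v$ be the closed $(N-1)$-dimensional unit disc centred at $v$ and orthogonal to $V$. The sphere $\partial D_p$ avoids $V$ and meets $C$ transversally in exactly $k$ points. Fix a large $i$. Then $\partial D_v$ meets $M_i$ transversally in exactly $k$ points for every $v\in V$ near $p$.

By Sard's theorem we can choose such a $v$ with $D_v$ transverse to $M_i$. Then $M_i\cap D_v$ is a compact one-manifold with $k$ boundary points. So $k$ is even, and again $\Lambda$ is an integer.

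This contradicts $1<\Lambda<2$ and proves Theorem B. ∎

## 4. Proof of Theorem A

Let $\Sigma_i$ be non-flat shrinkers with $\lambda(\Sigma_i)\le\delta<2$. By Lemma 2 and Theorem B, their curvatures are uniformly bounded on compact sets. By Lemma 1, a subsequence converges locally smoothly, with multiplicity one, to a shrinker $\Sigma$ with $\lambda(\Sigma)\le\delta$. It is properly embedded, hence complete. It remains to show that $\Sigma$ is neither empty nor flat.

On any shrinker, put
$$L=\Delta-\tfrac12\,x^\top\!\cdot\nabla+\tfrac12,\qquad w=1+|x|^2.$$
From $\Delta x=-x^\perp/2$ we get $\Delta|x|^2=4-|x^\perp|^2$, and
$$Lu=0\ \text{ for every linear function }u\text{ on }\mathbb R^N,\qquad Lw=\tfrac12\big(9-|x|^2\big).\tag{6}$$

**The limit is not empty.** At a point of $\Sigma_i$ nearest the origin, $x=x^\perp$ and $0\le\Delta|x|^2=4-|x|^2$. So every $\Sigma_i$ meets $\overline B_2$, and hence so does $\Sigma$.

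**The limit is not flat.** Suppose it is. Each component of $\Sigma$ is then a plane on which $x^\perp=0$, so it contains the origin. Thus $\Sigma$ is a single plane $P$ through $0$. Choose $p_i\in\Sigma_i$ with $p_i\to0$.

Since $\Sigma_i$ is not flat, it is not contained in the linear subspace $T_{p_i}\Sigma_i$. So some linear function $u_i$ vanishes on $T_{p_i}\Sigma_i$ but not identically on $\Sigma_i$. Its gradient along $\Sigma_i$ satisfies $\nabla u_i(p_i)=0$.

Since $u_i/w\to0$ at infinity, we may multiply $u_i$ by a constant so that
$$|u_i|\le w\ \text{ on }\Sigma_i,\qquad u_i(q_i)=w(q_i)\ \text{ for some }q_i\in\Sigma_i.$$
The function $w-u_i$ attains its minimum value $0$ at $q_i$, so $L(w-u_i)(q_i)\ge0$. By (6), $|q_i|\le3$.

Write $\Sigma_i$ as a graph over larger and larger discs in $P$. The $u_i$ are then locally uniformly bounded solutions of linear elliptic equations whose coefficients converge smoothly. By Schauder estimates, along a subsequence $u_i\to u$ locally smoothly on $P$ and $q_i\to q\in P$. The limit satisfies
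$$Lu=0,\qquad|u|\le w,\qquad\nabla u(0)=0,\qquad u(q)=w(q)>0.$$

The products of Hermite polynomials $h_{jk}=H_j(x_1/2)H_k(x_2/2)$ form an orthogonal basis of $L^2(P,e^{-|x|^2/4}dx)$. The operator $L$ is symmetric for this weight, and $Lh_{jk}=\frac12(1-j-k)h_{jk}$.

Let $\chi\in C_c^\infty(P)$ equal $1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. Integration by parts and the bound $|u|\le w$ give
$$
0=\lim_{R\to\infty}\int_Pu\,L(\chi_Rh_{jk})\,e^{-|x|^2/4}=\frac{1-j-k}{2}\int_Pu\,h_{jk}\,e^{-|x|^2/4}.
$$
So $u$ is orthogonal to $h_{jk}$ unless $j+k=1$, which means that $u$ is linear. As $\nabla u(0)=0$, we get $u\equiv0$. This contradicts $u(q)>0$ and proves Theorem A. ∎

## Appendix: properness and connectedness

**Properness** (compare [CZ]). Let $\Sigma$ be a complete shrinker of finite entropy, and let $p\in\Sigma\cap\overline B_R$. For $r\le1$, let $a(r)$ be the area of the intrinsic ball of radius $r$ about $p$. This ball is relatively compact by completeness. On it, $|x-p|\le r$ and $|\mathbf H|\le h:=(R+1)/2$.

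Apply the divergence theorem to $x-p$ times a Lipschitz cutoff of the intrinsic distance. This gives
$$2a(r)\le r\,a'(r)+hr\,a(r)\quad\text{for almost every }r\le 1.$$
Since $a$ is nondecreasing and $a(r)/\pi r^2\to1$ as $r\to0$, integration yields $a(1)\ge\pi e^{-h}$.

By (1), a maximal disjoint family of intrinsic unit balls centred in $\Sigma\cap\overline B_R$ is therefore finite. The concentric closed balls of radius $2$ are compact and cover $\Sigma\cap\overline B_R$. So this set is compact, and $\Sigma$ is proper.

**Connectedness.** The proof does not use connectedness, and Theorem A is unchanged if surfaces are required to be connected. Indeed, Huisken's monotonicity formula [Hu] gives $F_{0,1}\ge1$ for each component of a proper shrinker of finite entropy, so $\lambda<2$ allows only one component.
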